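\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathbb{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eS}{\mathrm{S}}
\newcommand{\LG}{\mathrm{G}}
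\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Polar foliations of the Cayley hyperbolic plane]{Polar foliations and polar submanifolds of the Cayley hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the polar foliations of codimension at least two on the Cayley hyperbolic plane, without assuming homogeneity or constant mean curvature. With two homogeneous exceptions, the non-trivial ones are lifts of codimension one foliations of an $8$-dimensional space form. The result follows from a local classification of submanifolds with flat and curvature-invariant normal bundle, in which one further family appears. We also obtain all isoparametric submanifolds of codimension at least two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

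Many normal form theorems, from polar coordinates to the diagonalization of symmetric matrices, rest on a submanifold which crosses all orbits of a group at right angles. On the classical symmetric spaces of rank one, such structures can be studied by passing to a vector space through a Hopf map. This is impossible for the two Cayley planes, which need methods of their own.

The subject of this article is the non-compact one,
\[
M=\Ca\HH^2=\mathrm F_4^*/\Spin(9),
\]
with sectional curvature in $[-4,-1]$. We write $\HH^k$, $k\le 8$, for its totally geodesic real hyperbolic subspaces of curvature~$-4$, and $\R\HH^2$ for its totally geodesic planes of curvature~$-1$. A singular Riemannian foliation is \emph{polar} if every point lies on a \emph{section}, that is, a complete totally geodesic submanifold which meets every leaf and is everywhere perpendicular to the leaves. An isometric action is polar if its orbits form a polar foliation. Kollross~\cite[Theorem~1.1]{k18} listed the polar actions on~$M$ which preserve a proper totally geodesic subspace, and he left the other polar actions as a problem. We dispense with both the invariant subspace and the group.

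By a \emph{centre} we mean a point of~$M$, a point at infinity, or a subspace~$\HH^8$. Let $r$ be the distance from the centre, or a Busemann function in the second case. Its level hypersurfaces~$M_r$ are spheres, horospheres or tubes. Outside the centre there is a natural projection~$\pi$ onto a space form
\[
Q=\eS^8,\qquad Q=\R^8,\qquad\text{or}\qquad Q=\HH^8.
\]
It is given, respectively, by the octonionic Hopf map, by the abelianization of the nilpotent Iwasawa group, and by the nearest point projection. Let $\cG$ be a singular Riemannian foliation of~$Q$. The \emph{lift} of~$\cG$ is the partition of~$M$ into the sets $M_r\cap\pi^{-1}(\Lambda)$, $\Lambda\in\cG$, together with the centre in the first case and the leaves of~$\cG$ in the third.

\begin{theorem}\label{th:main}
Let $\cF$ be a polar foliation of~$\Ca\HH^2$ of codimension at least two which is not the foliation by points. Then $\cF$ has codimension two, its sections are congruent to~$\R\HH^2$, and
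\begin{enumerate}
\item either $\cF$ is congruent to the orbit foliation of one of the groups
\begin{equation}\label{eq:groups}
\LG_2\cdot\SO_0(1,2),\qquad \SU(3)\cdot\SU(1,2),
\end{equation}
\item or $\cF$ is the lift of a singular Riemannian foliation of codimension one of\/ $\eS^8$, $\R^8$ or~$\HH^8$.
\end{enumerate}
Conversely, all of these are polar foliations.
\end{theorem}

The codimension one foliations of the three space forms are well understood, see Remark~\ref{rem:codimone}. Those of~$\HH^8$ depend on arbitrary functions, so most polar foliations of~$M$ are far from homogeneous.

We derive Theorem~\ref{th:main} from a local result. Submanifolds are smooth, connected and immersed. We call a submanifold of~$M$ \emph{polar} if its normal bundle is flat and each normal space is the tangent space of a totally geodesic subspace, again called a section. Regular leaves of polar foliations have this property. So does the \emph{Hopf cylinder} $M_r\cap\pi^{-1}(\Lambda)$ over any hypersurface $\Lambda$ of~$Q$.

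There is one more construction. Let $\beta_t$ be a smooth family of Busemann functions whose centres describe a regular curve tangent to the invariant $8$-plane field of the sphere at infinity. The \emph{edge of regression} of this family consists of the points $x$ such that, for some~$t$,
\begin{equation}\label{eq:edge}
\beta_t(x)=\partial_t\beta_t(x)=\partial_t^2\beta_t(x)=0,\qquad \partial_t^3\beta_t(x)\ne0 .
\end{equation}

\begin{theorem}\label{th:local}
Let $L$ be a polar submanifold of~$\Ca\HH^2$ which is neither a point nor of codimension less than two. Then $L$ has codimension two, its sections are congruent to~$\R\HH^2$, and
\begin{enumerate}
\item either $L$ is congruent to an open part of an orbit of one of the groups~\eqref{eq:groups},
\item or every point of an open dense subset of~$L$ has a neighbourhood which is an open part of a Hopf cylinder or of an edge of regression.
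\end{enumerate}
If $L$ is complete, then up to coverings it is an orbit as in~\textup{(i)} or the Hopf cylinder over a complete hypersurface. Conversely, the $14$-dimensional orbits of the groups~\eqref{eq:groups}, all Hopf cylinders and all edges of regression are polar.
\end{theorem}

Case~(ii) resembles the classical description of flat surfaces in~$\R^3$ by cylinders, cones and tangent developables. The assertion on complete submanifolds corresponds to the cylinder theorem of Hartman and Nirenberg~\cite{HN}.

Let us compare this with earlier work. The groups~\eqref{eq:groups} are known to act polarly with cohomogeneity two \cite{k11,gk16}. This comes by duality from the classification on~$\Ca\mathrm P^2$ by Podest\`a and Thorbergsson~\cite{PT99}, as completed in~\cite{gk16}. Besides~\cite{k18}, there are classifications on~$M$ for actions of cohomogeneity one~\cite{BT07} and for polar actions with a fixed point~\cite{DK10}. Recently D\'iaz-Ramos and Lorenzo-Naveiro~\cite{DL26} classified the polar actions without singular orbits and deduced that non-trivial polar actions have sections of constant curvature. For constructions of polar actions fixing a point at infinity see~\cite{k20}, and for real and complex hyperbolic spaces see~\cite{wu,DDK}.

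Polar foliations of the compact plane~$\Ca\mathrm P^2$ have been classified by Dom\'inguez-V\'azquez, Mendes and Radeschi~\cite{DMR}, building on Lytchak's description of their sections~\cite{L14}; see also Wiesendorf~\cite{Wi26}. These proofs start from the singular leaves and the focal points they produce. A polar foliation of~$M$ need not have singular leaves, and we work with the structure equations instead.

Following Heintze, Liu and Olmos~\cite{HLO}, a polar submanifold is \emph{isoparametric} if its nearby parallel submanifolds have constant mean curvature in radial directions. For these our results take the form of a list.

\begin{corollary}\label{cor:main}
The isoparametric submanifolds of~$\Ca\HH^2$ of positive dimension and codimension at least two are, up to congruence, exactly the open parts of regular leaves of the foliations in Table~\ref{tbl:iso} and of the orbit foliations of the groups~\eqref{eq:groups}. A non-trivial polar action of a connected group with cohomogeneity at least two is orbit equivalent to the action of one of the groups~\eqref{eq:groups} or of a group~$H$ from a homogeneous entry of the table.
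\end{corollary}

Section~\ref{sec:model} fixes a matrix model of~$M$. Section~\ref{sec:polar} introduces moving frames for polar submanifolds and verifies the examples. In Section~\ref{sec:sections} we show that the sections are congruent to~$\R\HH^2$. The second fundamental form is then encoded by seven commutative algebras of $3\times3$-matrices, which are studied in Section~\ref{sec:algebras}. Theorem~\ref{th:local} is proved in Section~\ref{sec:local}, and Theorem~\ref{th:main} and the corollary in Section~\ref{sec:foliations}.

\section{Octonionic matrices and the Cayley hyperbolic plane}\label{sec:model}

The material in this section is standard, see \cite[Section~4.2]{Baez} and \cite{Ta79,k18}. Let $G=\mathrm F_4^*$. Let $\g g=\g k+\g p$ be the Cartan decomposition at a point $o\in M$, with Cartan involution~$\vartheta$ and Killing form~$B$. A line $\g a\subset\g p$ defines the grading by restricted root spaces
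\[
\g g=\g g^{-2}+\g g^{-1}+\g g^0+\g g^1+\g g^2,\qquad \g g^0=\g k_0+\g a,\qquad \g n=\g g^1+\g g^2 .
\]
Here $\dim\g g^1=8$ and $\dim\g g^2=7$. The groups corresponding to $\g k_0$ and~$\g n$ are $K_0=\Spin(7)$ and~$N$. Two elements of~$\g g^1$ commute only if they are linearly dependent.

The totally geodesic subspaces of~$M$ of positive dimension are congruent to $\HH^k$, $\R\HH^2$, $\C\HH^2$, $\mathbb H\HH^2$ or~$M$, see~\cite{Wo63}. In particular, isometric ones are congruent. A non-zero tangent vector~$\xi$ is tangent to a unique~$\HH^8$, whose tangent space is the \emph{Cayley line}~$\ell(\xi)$. A plane with orthogonal basis $\xi,\zeta$ is tangent to an~$\R\HH^2$ if and only if $\zeta\perp\ell(\xi)$. Such planes are called \emph{totally real}.

Let $\R^{1,2}$ carry the form $\la x,y\ra=-x_0y_0+x_1y_1+x_2y_2$. We put
\[
x^*=\la x,\cdot\,\ra,\qquad x\odot y=xy^*+yx^*,\qquad x\wedge y=xy^*-yx^* .
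\]
Let $J$ be the $6$-dimensional space of self-adjoint operators on~$\R^{1,2}$ and $J_0$ its traceless part. Let $V$ be the space of pure octonions, so that $uv=-\la u,v\ra+u\times v$ for $u,v\in V$. The octonionic $3\times3$-matrices in
\[
\mathbb A=J\oplus(\g{so}(1,2)\otimes V)
\]
form a Jordan algebra under $a\circ b=ab+ba$. Its automorphism group is~$G$, and the form $(a,b)=\operatorname{Re}\tr(ab)$ is invariant. There is a $B$-orthogonal decomposition
\[
\g g=\g g_2\oplus\g{so}(1,2)\oplus(J_0\otimes V).
\]
The derivation algebra~$\g g_2$ of~$\Ca$ acts on~$\mathbb A$ entry by entry, and the other two summands act by matrix commutators. For $a,b\in J_0$ we have
\begin{equation}\label{eq:bracket}
[a\otimes u,b\otimes v]\equiv-\la u,v\ra[a,b]+(a\circ b)_0\otimes(u\times v)\pmod{\g g_2},
\end{equation}
where the subscript denotes the traceless part.

We identify a unit timelike vector~$z$ with $zz^*\in\mathbb A$ and take $o=(1,0,0)$. Then $M=G\cdot o$, and the points~$z$ form the standard~$\R\HH^2$. Its tangent space at~$z$ is~$z^\perp$ and its normal space is $z^\perp\otimes V$. For $0\ne x\in z^\perp$ we have $\ell(x)=\R x+x\otimes V$. Since $[a,zz^*]=az\wedge z$, the value at~$z$ of the Killing field $a\otimes u$ is
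\begin{equation}\label{eq:killing}
(az)^\perp\otimes u,
\end{equation}
where $(az)^\perp$ is the component of~$az$ in~$z^\perp$.

Let $n\in\R^{1,2}$ be non-zero. The stabilizer of~$nn^*$ is conjugate to $\Spin(9)$, $K_0N$ or $\Spin(1,8)$, according as $n$ is timelike, null or spacelike. Thus every $c\in G\cdot nn^*$ determines a centre, and all centres arise in this way. The function $(c,\cdot\,)$ on~$M$ is a positive multiple of $\cosh^2r$, $e^{2r}$ or $\sinh^2r$, as one sees from $(nn^*,zz^*)=\la n,z\ra^2$. For $c=nn^*$, its gradient at $z\in\R\HH^2$ is a multiple of the component of~$n$ in~$z^\perp$.

Fix a centre and let $\xi=\grad r$. The kernel of~$d\pi$ is~$\ell(\xi)$. Up to a constant factor in the metric of~$Q$, the map $\pi\colon M_r\to Q$ is a Riemannian submersion with totally geodesic fibres. These fibres are copies of~$\R^7$ if the centre is at infinity and of~$\eS^7$ otherwise. The vertical space is $\cV=\ell(\xi)\cap\xi^\perp$. The horizontal space is~$\ell(\xi)^\perp$, and it is an eigenspace of the Hessian of~$r$.

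For a horizontal unit vector~$\zeta$, let $\Pi(\zeta)$ be the~$\R\HH^2$ tangent to $\xi$ and~$\zeta$. It is tangent to $\grad r$ wherever this is defined. Hence it is swept out by the complete radial geodesics through the horizontal geodesic of~$M_r$ with initial vector~$\zeta$, and it projects to a geodesic of~$Q$.

\section{Polar submanifolds}\label{sec:polar}

Let $L$ be a simply connected polar submanifold of codimension at least two. We assume that it passes through~$o$, with section $\Sigma$ and normal space $\g s\subset\g p$ at this point. Let $\g h=\g s+[\g s,\g s]$, which is semisimple. Its centralizer~$\g z$ lies in~$\g k$ because $M$ has rank one. Let $\g m$ be the $B$-orthogonal complement of $\g h+\g z$. The following lemma plays the role of the polarity criterion for group actions \cite[Proposition~2.3]{DDK}.

\begin{lemma}\label{lm:frames}
There are a principal bundle $\hat L\to L$, with connected structure group generated by~$\g z$, and an equivariant immersion $g\colon\hat L\to G$ with the following properties. The map $g\cdot o$ is the given immersion of~$L$, and $g_*v$, $v\in\g s$, are the parallel normal fields. The form $\theta=g^{-1}dg$ maps each tangent space of~$\hat L$ onto $\g z+W$, where $W\subset\g m$ projects isomorphically onto $\g m\cap\g p$ and
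\begin{equation}\label{eq:isotropic}
B([W,W],\g h)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The curvature tensor of~$M$ vanishes on three normal vectors and one tangent vector. Therefore its restriction to the normal bundle is parallel, and all sections are congruent to~$\Sigma$. So the pairs $(p,g)\in L\times G$ with $g\cdot o=p$ and $g_*\g s=N_pL$ form a principal bundle. Its structure algebra is the normalizer $[\g s,\g s]+\g z$ of~$\g s$ in~$\g k$.

On this bundle $\theta$ has no $\g s$-component, and its $[\g s,\g s]$-component is the connection form of the normal connection. As the latter is flat, the equation $\theta_{\g h}=0$ is integrable. We take for~$\hat L$ a maximal connected integral manifold. The Maurer--Cartan equation
\begin{equation}\label{eq:mc}
\theta([X,Y])=X\theta(Y)-Y\theta(X)+[\theta(X),\theta(Y)]
\end{equation}
has~\eqref{eq:isotropic} as its $\g h$-component.
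\end{proof}

Together with \cite{k11,gk16}, the next three examples prove the converse statements in Theorems~\ref{th:main} and~\ref{th:local}.

\begin{example}\label{ex:cylinder}
The normal space of a Hopf cylinder is spanned by $\xi=\grad r$ and a horizontal unit vector~$\zeta$, so it is totally real. Since $\zeta$ is an eigenvector of the Hessian of~$r$, we have $\la\nabla_X\xi,\zeta\ra=0$ for all tangent vectors~$X$. Thus $\xi$ and~$\zeta$ are parallel normal fields and the cylinder is polar.
\end{example}

\begin{example}\label{ex:lift}
Let $\cG$ be a singular Riemannian foliation of~$Q$ of codimension one. Outside the centre, its lift is a smooth singular foliation because $(r,\pi)$ is a submersion. Along a centre~$\HH^8$ we identify $M$ with the normal bundle of~$\HH^8$. There the leaves are spanned by rotations of the fibres and by horizontal lifts of vector fields tangent to~$\cG$. Every normal vector of a leaf is tangent to a plane~$\Pi(\zeta)$ lying over a geodesic normal to~$\cG$. Such a plane meets every leaf and is perpendicular to the leaves. Hence the lift is a polar foliation.
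\end{example}

\begin{example}\label{ex:edge}
Let $\beta_t$ be a family of Busemann functions and put $\xi=\grad\beta_t$, $\zeta=\partial_t\xi$. The invariant $8$-plane field at infinity is given by $\g g^{\ge-1}/\g g^{\ge0}$, and in the unit tangent sphere at any point of~$M$ it appears as~$\ell(\xi)^\perp$. So the condition imposed in the introduction says that $0\ne\zeta\perp\ell(\xi)$, and it can be tested at any one point. Since $N$ acts trivially on $\g g^{\ge-1}/\g g^{\ge0}$, the length of~$\zeta$ has a constant value~$\rho(t)$ on the horosphere $\beta_t=0$.

The three equations~\eqref{eq:edge} are independent. They define a $14$-dimensional submanifold of $M\times\R$, which is immersed in~$M$ with totally real normal plane $\spann\{\xi,\zeta\}$. For a tangent vector~$X$ we get
\[
\la\nabla_X\xi,\zeta\ra=\operatorname{Hess}\beta_t(X,\zeta)+dt(X)|\zeta|^2=\rho(t)^2\,dt(X).
\]
The normal connection form $\rho(t)\,dt$ is closed, so the edge of regression is polar. It can be made to pass through any given point~$x$ by adding constants so that $\beta_t(x)=t^3$.
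\end{example}

\section{Sections are totally real}\label{sec:sections}

\begin{proposition}\label{prop:sections}
If $L$ is polar and $1\le\dim L\le14$, then its sections are congruent to~$\R\HH^2$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lm:frames} and choose $\g a\subset\g s$. Then $\g h$ and~$\g m$ are graded, $\g z$ and~$\g m^0$ lie in~$\g k_0$, and
\[
\dim W=\dim\g m^1+\dim\g m^2 .
\]
As $\g g^{\pm1}$ generate~$\g g$ and $\Sigma\ne M$, we have $\g m^1\ne0$. If $\g h^2=0$, then $\g h^1$ is abelian, hence one-dimensional, and $\g s$ is a totally real plane. So we assume that there is a non-zero $F\in\g h^{-2}$ and derive a contradiction.

The elements $F$ and~$\vartheta F$ generate a copy of~$\g{sl}_2$ in~$\g h$ for which $\g m^j$ has weight~$j$. Hence $\ad F$ maps $\g m^1$ bijectively to~$\g m^{-1}$ and is injective on~$\g m^2$. It follows that $B(F,[\cdot,\cdot])$ is a symplectic form on~$\g m^1$ and that $B(\vartheta F,[\cdot,\cdot])$ is one on~$\g m^{-1}$.

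Let $H$ be the connected group with Lie algebra~$\g h$. For $x\in\hat L$ and $h\in H$ put $W(x,h)=\Ad(h^{-1})W_x$. This is the space which takes the place of~$W_x$ when $g$ is replaced by~$gh$. Such a replacement preserves $\theta_{\g h}=0$, equation~\eqref{eq:isotropic} and the dimension of~$W$, which is all we shall use. We may therefore work near a point $(x,1)$ where the dimension of $W(x,h)\cap\g q$ is locally constant both for $\g q=\g g^{\ge0}$ and for $\g q=\g g^2$.

A vector $w\in W_x\cap\g q$ then extends to a smooth family $w(x,h)\in W(x,h)\cap\g q$. For $Y\in\g h$, differentiating $\Ad(\exp tY)\,w(x,\exp tY)\in W_x$ at $t=0$ gives
\begin{equation}\label{eq:star}
[Y,w]+\dot w\in W_x\qquad\text{with }\dot w\in\g q .
\end{equation}

\emph{Step 1: $D:=W\cap\g g^{\ge0}$ is contained in~$\g n$.} Let $w\in D$ have component $w^0\in\g m^0$, and let $Y\in\g h^{-j}$ with $j\in\{1,2\}$. By \eqref{eq:isotropic} and~\eqref{eq:star},
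\[
0=B\bigl([w,[Y,w]+\dot w],\vartheta Y\bigr)=B\bigl([w^0,[Y,w^0]],\vartheta Y\bigr)=B\bigl([w^0,Y],\vartheta[w^0,Y]\bigr).
\]
So $w^0$ commutes with $Y$, and also with $\vartheta Y$ and~$\g a$. Hence $w^0\in\g z\cap\g m=0$. The same argument applies at all nearby $(x,h)$, so that $\dot w\in\g n$ in~\eqref{eq:star}.

\emph{Step 2: $D\cap\g g^2=0$.} For $w\in D\cap\g g^2$, we use~\eqref{eq:star} with $\g q=\g g^2$ and get
\[
0=B\bigl([w,[F,w]+\dot w],F\bigr)=B([F,w],[F,w]).
\]
Since $[F,w]\in\g m^0\subset\g k$, this implies $[F,w]=0$, and so $w=0$.

\emph{Step 3: $D\ne0$, and $W':=W\cap\g g^{\ge-1}$ is contained in $[F,D]+\g n$.} By Step~2 and~\eqref{eq:isotropic}, $D$ projects injectively onto an isotropic subspace of~$\g m^1$. Likewise $W'/D$ embeds as an isotropic subspace of~$\g m^{-1}$. On the other hand,
\[
\dim W'\ge\dim W-\dim\g m^{-2}=\dim\g m^1 .
\]
Thus $D$ and $W'/D$ both have dimension $\frac12\dim\g m^1$. The elements $[F,w]+\dot w$, $w\in D$, lie in~$W'$, and their $\g m^{-1}$-components depend injectively on~$w$. So they span $W'$ modulo~$D$.

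\emph{Step 4: If $X$ is a vector field on~$\hat L$ such that $w=\theta(X)$ lies in~$D$, then so does~$Xw$.} Let $\sigma$ be the $\g m^1$-component of~$w$ and put $\kappa=[\sigma,[F,\sigma]]\in\g g^0$. Note that $[F,\kappa]=0$. Let $X'$ be the vector field with $\theta(X')=[F,w]+\dot w$. By~\eqref{eq:mc},
\[
\theta([X,X'])\equiv[F,Xw]+\kappa\pmod{\g n}.
\]
This element therefore lies in $\g z+W'$. By Step~3 there is $\tilde w\in D$ such that $v=Xw-\tilde w\in\g m^1+\g m^2$ satisfies $[F,v]+\kappa\in\g z+\g n$. The component of degree~$-1$ shows that $v\in\g m^2$. The component of degree~$0$ then gives $[F,v]+\kappa\in\g z$. But $[F,v]\in\g m^0$ is orthogonal to~$\g z$, and it is orthogonal to~$\kappa$ because $[F,\kappa]=0$. Hence $[F,v]=0$ and $v=0$.

\emph{Step 5: For $w\in D_x$ and small~$t$, the curve $g(x)\exp(tw)$ lies in~$g(\hat L)$.} Choose local vector fields~$X_a$ such that the $w_a=\theta(X_a)$ form a basis of~$D$. By Step~4 there are smooth functions $q_e(x,y)$ with $\sum y_ay_b\,X_aw_b=\sum q_e(x,y)\,w_e$. Along the solutions of
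\[
\dot x=\sum y_aX_a,\qquad\dot y_e=-q_e(x,y),
\]
the vector $\theta(\dot x)$ is constant. This proves the claim, with smooth dependence on $x$ and~$w$.

Now let $0\ne w\in D_x$, and define $\sigma$ and $\kappa$ as above. Then $\sigma\ne0$ by Step~2. Choose a curve $x(s)$ starting at~$x$ with $\theta(\dot x(0))=[F,w]+\dot w$, and extend $w$ to $w(s)\in D_{x(s)}$. By Step~5, the Maurer--Cartan form of the surface $g(x(s))\exp(tw(s))$ is orthogonal to~$F$. Its value on~$\partial_s$ at $s=0$ is
\[
e^{-t\ad w}\bigl([F,w]+\dot w\bigr)+t\,w'(0)-\tfrac12t^2\,[w,w'(0)] .
\]
The coefficient of~$t^3$ is $\frac16(\ad\sigma)^4F$. Consequently
\[
B(\kappa,\kappa)=B\bigl((\ad\sigma)^4F,F\bigr)=0 .
\]
Moreover $\kappa\perp\g a$, because $B([F,\sigma],\sigma)=0$. So $\kappa\in\g k_0$, and $(\ad\sigma)^2F=-\kappa=0$. However, $F$ has weight~$-4$ for the copy of~$\g{sl}_2$ generated by $\sigma$ and~$\vartheta\sigma$, and therefore $(\ad\sigma)^4F\ne0$. This is the desired contradiction.
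\end{proof}

\section{Commutative algebras of self-adjoint operators}\label{sec:algebras}

We may now take for~$\Sigma$ the standard~$\R\HH^2$. Then $\g h=\g{so}(1,2)$, $\g z=\g g_2$ and $\g m=J_0\otimes V$.

A \emph{regular algebra} is a $3$-dimensional space $A\subset J$ of commuting operators which contains~$1$ and has a cyclic vector~$z$, i.e.\ $Az=\R^{1,2}$. An \emph{axis} of~$A$ is a real common eigenvector, considered up to multiples.

\begin{lemma}\label{lm:regular}
Let $A$ be a regular algebra.
\begin{enumerate}
\item $A$ is its own centralizer, hence an algebra. A vector $n\ne0$ is an axis if and only if $nn^*\in A$.
\item $A$ has at least one and at most three axes. Distinct axes have distinct eigenvalue characters and are orthogonal.
\item A generic element of~$A$ has a cyclic vector and generates~$A$.
\item If $\tilde A\ne A$ is another regular algebra, then $A\cap\tilde A$ is either~$\R1$, or $\spann\{1,nn^*\}$ for a unique common axis~$n$.
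\end{enumerate}
\end{lemma}

\begin{proof}
An operator commuting with~$A$ is determined by its value on the cyclic vector~$z$. A self-adjoint operator commutes with~$nn^*$ exactly if $n$ is an eigenvector. This gives~(i). Commuting operators in odd dimension have a common real eigenvector. An axis with character~$\chi$ satisfies $\la n,Tz\ra=\chi(T)\la n,z\ra$, so it is determined by~$\chi$. This gives~(ii). An element of~$J$ without cyclic vector lies in some plane $\spann\{1,nn^*\}$, and $A$ contains only finitely many such planes. An element with a cyclic vector has a $3$-dimensional centralizer. Now (iii) and~(iv) follow.
\end{proof}

\begin{lemma}\label{lm:diagonal}
Let $W$ be as in Lemma~\ref{lm:frames}. There are an orthonormal basis $e_1,\dots,e_7$ of~$V$ and regular algebras $A_1,\dots,A_7$ with cyclic vector~$o$ such that
\[
W=\bigoplus_{i=1}^7\,(A_i\cap J_0)\otimes e_i .
\]
\end{lemma}

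\begin{proof}
Modulo~$\R1$, each element of~$J$ has the form $\left(\begin{smallmatrix}0&-x^t\\x&C\end{smallmatrix}\right)$ with $x\in\R^2$ and $C$ symmetric. By~\eqref{eq:killing}, an element of~$W$ is given by an arbitrary pair $x=(x_1,x_2)\in V^2$ and by $C_{ab}(x)=\sum_cC_{abc}x_c$, where $C_{abc}=C_{bac}$ are endomorphisms of~$V$. By~\eqref{eq:bracket}, condition~\eqref{eq:isotropic} reads
\begin{gather*}
\textstyle\sum_b\la C_{ab}(x),y_b\ra=\sum_b\la C_{ab}(y),x_b\ra,\\
\la C_{11}(x)-C_{22}(x),C_{12}(y)\ra-\la C_{11}(y)-C_{22}(y),C_{12}(x)\ra=\la x_1,y_2\ra-\la y_1,x_2\ra .
\end{gather*}
The first equation says $C_{abc}^t=C_{acb}$. So a cyclic permutation of the indices acts as transposition. Since it has order three, the $C_{abc}$ are symmetric operators, and they are symmetric in all indices. Put
\[
S_1=C_{111}-C_{122},\quad S_2=C_{112},\quad T_1=C_{122},\quad T_2=C_{222}-C_{112}.
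\]
The second equation becomes
\[
[S_1,S_2]=0,\qquad[T_1,T_2]=0,\qquad S_1T_1+S_2T_2=1 .
\]
For $s,t\in\R^2$, let $P_s$ and $P'_t$ be the projections onto the joint eigenspaces of $(S_1,S_2)$ and $(T_1,T_2)$. Then $P_sP'_t=0$ unless $s_1t_1+s_2t_2=1$. For $s\ne\tilde s$, at most one~$t$ satisfies this equation for both $s$ and~$\tilde s$. So the sum $\sum_tP_sP'_tP_{\tilde s}=0$ has at most one non-zero term, and hence none. It follows that each $P'_t$ commutes with each~$P_s$, so all $C_{abc}$ commute.

Let $e_1,\dots,e_7$ be a joint orthonormal eigenbasis. Then $W$ splits as stated, with $A_io=\R^{1,2}$. The elements of~$A_i$ commute by \eqref{eq:isotropic} and~\eqref{eq:bracket}.
\end{proof}

We call $A_1,\dots,A_7$ the \emph{principal algebras}. They correspond bijectively and smoothly to the joint eigenvalues of the~$C_{abc}$.

Let $n_1,n_2,n_3$ be an orthonormal basis of~$\R^{1,2}$. For $\{\alpha,\beta,\gamma\}=\{1,2,3\}$ put
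\[
\Omega_\alpha=\spann\{1,\;n_\alpha n_\alpha^*,\;n_\beta\odot n_\gamma\},\qquad \Omega_0=\spann\{n_1n_1^*,\;n_2n_2^*,\;n_3n_3^*\}.
\]
We call $\Omega_1,\Omega_2,\Omega_3$ an \emph{octahedral triple}. Any two of its members intersect in~$\R1$. They also determine the third, since $(\Omega_1+\Omega_2)^\perp=\R\,n_1\odot n_2$. Here and below, orthogonal complements in~$J$ refer to the trace form.

\begin{lemma}\label{lm:triple}
Let $A_1,A_2,A_3$ be regular algebras. Suppose that $A_i=\R1\oplus A_i'$, where $A_j'\circ A_k'\subset A_i$ whenever $\{i,j,k\}=\{1,2,3\}$. Then the three algebras have a common axis or form an octahedral triple.
\end{lemma}

\begin{proof}
A regular algebra~$A$ acts on~$A^\perp$ by the product~$\circ$. If $T_0$ generates~$A$, then $k\mapsto[k,T_0]$ is an isomorphism $\g{so}(1,2)\to A^\perp$ which commutes with $T\circ{}$ for all $T\in A$. Under the Hodge isomorphism $\g{so}(1,2)\cong\R^{1,2}$, the map $T\circ{}$ becomes $\tr T-T$. With Lemma~\ref{lm:regular} this gives three facts.
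\begin{itemize}
\item[(a)] There is $R\in A^\perp$ such that $T\mapsto T\circ R$ is injective on~$A$.
\item[(b)] $A$ does not act by scalars on any plane in~$A^\perp$.
\item[(c)] The invariant planes in~$A^\perp$ are the spaces $n\odot n^\perp$, where $n$ is an axis.
\end{itemize}
For~(c), note that these planes are invariant and distinct, and that there are as many invariant planes as axes.

Put $R_{ij}=(A_i+A_j)^\perp$, which has the same dimension as $A_i\cap A_j$. If this dimension is at least two, then $R_{ij}$ is invariant under~$A_i$, by~(c) and Lemma~\ref{lm:regular}(iv).

We claim that a line $R_{ij}=\R R$ is never invariant under~$A_i$. Otherwise $A_i+A_j$ would be closed under~$\circ$, and $T\circ R\in\R R$ would hold for all $T$ in this $5$-dimensional space. Choose $x$ which is not an eigenvector of the traceless operator~$R$. Then
\[
y\longmapsto R\circ(x\odot y)=Rx\odot y+x\odot Ry
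\]
is injective, by unique factorization of quadratic forms. So $T\mapsto T\circ R$ has rank at least three on~$J$, and the preimage of a line has dimension at most four. This proves the claim.

The hypothesis gives $A_2'\circ(A_2+A_3)\subset A_1+A_2$, and the same with $1$ and~$3$ exchanged. Passing to orthogonal complements,
\begin{equation}\label{eq:swap}
A_2'\circ R_{12}\subset R_{23},\qquad A_2'\circ R_{23}\subset R_{12}.
\end{equation}
Assume that the three algebras have no common axis. We show that $R_{12}$ is a line. Suppose it is not, so that it is invariant under~$A_2$.

If $R_{23}\subset R_{12}$, then $R_{23}$ is invariant by~\eqref{eq:swap}, hence not a line. So $A_2$ and~$A_3$ have a common axis. It is an axis of $A_1\subset A_2+A_3$ as well, contrary to our assumption. The inclusion $R_{12}\subset R_{23}$ is excluded in the same way. Thus $R_{12}$ is a plane, $R_{12}+R_{23}=A_2^\perp$, and $\dim R_{23}\le2$. If $R_{23}$ is a line, then $A_2'\circ R_{12}\subset R_{12}\cap R_{23}=0$, contradicting~(b). If $R_{23}$ is a plane, it is invariant, and $A_2'\circ A_2^\perp$ lies in the line $R_{12}\cap R_{23}$, contradicting~(a).

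By symmetry all $R_{ij}$ are lines. As they are not invariant, \eqref{eq:swap} shows that $R_{12}+R_{23}$ is an invariant plane. It therefore equals $n_2\odot n_2^\perp$ for an axis $n_2$ of~$A_2$. Define $n_1$ and $n_3$ likewise. No two of these vectors are proportional, since $A_i\cap A_j=\R1$. Unique factorization gives $R_{ij}=\R\,n_i\odot n_j$, and so $n_i^\perp=\spann\{n_j,n_k\}$. Hence the $n_i$ form an orthogonal basis, which we normalize.

Let $T\in A_2'$, with $Tn_2=\lambda n_2$. Then $T\circ(n_2\odot y)=n_2\odot(T+\lambda)y$. By~\eqref{eq:swap}, $T+\lambda$ maps $n_1$ into~$\R n_3$ and $n_3$ into~$\R n_1$. Thus $A_2=\Omega_2$, and likewise for the other two algebras.
\end{proof}

Put $\varphi_{ijk}=\la e_i,e_j\times e_k\ra$.

\begin{lemma}\label{lm:seven}
Suppose that whenever $\varphi_{ijk}\ne0$, the principal algebras $A_i,A_j,A_k$ have a common axis or form an octahedral triple. Then one of the following holds.
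\begin{enumerate}
\item All principal algebras have a common axis.
\item The distinct principal algebras are $\Omega_0,\dots,\Omega_3$ for some orthonormal basis. The spaces $V_\alpha=\spann\{e_i:A_i=\Omega_\alpha\}$ satisfy $V_\alpha\times V_\beta=V_\gamma$ for $\{\alpha,\beta,\gamma\}=\{1,2,3\}$, and $V_1,V_2,V_3$ have the same dimension $d\in\{1,2\}$. For given~$d$, this decomposition of~$V$ is unique up to~$\LG_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e_i\times e_j\ne0$ for $i\ne j$, any two principal algebras have a common axis or belong to an octahedral triple of principal algebras.

Suppose first that any two have a common axis. Given three of them, let $n_k$ be a common axis of the two other than the $k$-th. If two of the~$n_k$ coincide, all three algebras share an axis. Otherwise the~$n_k$ are pairwise orthogonal. Then $n_3^\perp=\spann\{n_1,n_2\}$ is invariant under the third algebra, and $n_3$ is again shared by all three. Since two distinct algebras have at most one common axis, (i) follows.

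Now suppose that an octahedral triple $\Omega_1,\Omega_2,\Omega_3$ occurs, and let $A$ be any other principal algebra. We complexify and rescale the~$n_\alpha$ to become the standard orthonormal basis of~$\C^3$. The eigenvectors of~$\Omega_\alpha$ are then $n_\alpha$ and $n_\beta\pm n_\gamma$. In particular, inner products of unit eigenvectors of two members of an octahedral triple have rational squares.

Assume that $\Omega_1=\Omega_1'$ and $A=\Omega_2'$ for another basis $n_1',n_2',n_3'$. If $n_1'=\pm n_1$, then $A$ is $\Omega_2$ or~$\Omega_3$, which is excluded. Otherwise, after changing signs of basis vectors,
\[
n_1'=(0,s,s),\quad n_2'=(s,\tfrac12,-\tfrac12),\quad n_3'=(s,-\tfrac12,\tfrac12),\qquad s=1/\sqrt2 .
\]
None of the eigenvectors $n_2'$, $n_1'\pm n_3'$ of~$A$ has a zero coordinate, so $A$ shares no axis with~$\Omega_2$. Also $\la n_2',(s,0,s)\ra^2$ is irrational, so $A$ and~$\Omega_2$ do not belong to an octahedral triple. This is a contradiction.

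Hence $A$ shares an axis with~$\Omega_1$, and by symmetry with $\Omega_2$ and~$\Omega_3$. These three axes are distinct and therefore orthogonal. The only orthogonal pair of eigenvectors of $\Omega_\alpha$ and~$\Omega_\beta$ is $n_\alpha,n_\beta$. So $A=\Omega_0$.

Two members of an octahedral triple determine the third, so $V_\alpha\times V_\beta\subset V_\gamma$. As $\Ca$ has no zero divisors, the three dimensions agree and equality holds. From $3d\le7$ we get $d\le2$ and $V_0\ne0$. For $d=1$, uniqueness holds because $\LG_2$ is transitive on orthonormal pairs. For $d=2$ we have $V_0=\R e$, and the $V_\alpha$ are orthogonal complex lines for the complex structure $e\times{}$ on~$e^\perp$. The stabilizer $\SU(3)$ of~$e$ is transitive on such triples.
\end{proof}

\section{Classification of polar submanifolds}\label{sec:local}

In this section we prove Theorem~\ref{th:local}. We may assume that $L$ is simply connected. Using local sections of~$\hat L$, we regard $g$ and~$\theta$ as defined on open subsets of~$L$. Since $\LG_2$ fixes real matrices, the principal algebras and the maps $g\cdot a$, $a\in J$, do not depend on the section.

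The unordered tuple of principal algebras is continuous on~$L$, so the number of distinct ones is lower semicontinuous. Let $L^\circ$ be the open dense set where this number is locally constant. There the $A_i$ and~$e_i$ can locally be chosen smooth.

\subsection{The Codazzi equations}
On~$L^\circ$ we write $\theta=\Gamma+\sum\theta_i\otimes e_i$, where $\Gamma$ has values in~$\g g_2$. The forms $\gamma_{ij}=\la de_j+\Gamma e_j,e_i\ra$ are skew in $i,j$. By \eqref{eq:mc} and~\eqref{eq:bracket} we have, modulo~$\R1$,
\begin{align*}
\theta_i([X,Y])\equiv{}&X\theta_i(Y)-Y\theta_i(X)+\sum_j\bigl(\gamma_{ij}(X)\theta_j(Y)-\gamma_{ij}(Y)\theta_j(X)\bigr)\\
&+\sum_{j,k}\varphi_{ijk}\,\theta_j(X)\circ\theta_k(Y).
\end{align*}
For a section $a$ of~$A_j$, let $a^j$ be the vector field with $\theta_j(a^j)=a_0$ and $\theta_i(a^j)=0$ for $i\ne j$. These fields span a plane field~$E_j$. For distinct $i,j,k$ we obtain
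\begin{align}
\varphi_{ijk}\,a\circ b+\gamma_{ik}(a^j)\,b+\gamma_{ji}(b^k)\,a&\in A_i&&(a\in A_j\cap J_0,\ b\in A_k\cap J_0),\label{eq:c1}\\
\gamma_{ij}(a^i)\,b-\gamma_{ij}(b^i)\,a&\in A_j&&(a,b\in A_i),\label{eq:c2}\\
a^j(b)-\gamma_{ij}(b^i)\,a&\in A_i&&(a\in A_j,\ b\in A_i),\label{eq:c3}\\
a^i(b)-b^i(a)-\theta_i([a^i,b^i])&\in\R1&&(a,b\in A_i).\label{eq:c4}
\end{align}
Here $a^j(b)$ is the derivative of the $J$-valued function~$b$ along~$a^j$.

If $\varphi_{ijk}\ne0$, put
\[
A_j'=\bigl\{a+\gamma_{ik}(a^j)/(2\varphi_{ijk}):a\in A_j\cap J_0\bigr\},
\]
and define $A_k'$, $A_i'$ by cyclic permutation. Then \eqref{eq:c1} is the hypothesis of Lemma~\ref{lm:triple}. So Lemma~\ref{lm:seven} applies at every point of~$L^\circ$.

\begin{lemma}\label{lm:derivative}
Let $i\ne j$ and $X\in E_j$.
\begin{enumerate}
\item If $X=a^j$ with $a\in A_i\cap A_j$, then the derivative of~$A_i$ along~$X$ vanishes.
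\item Let $n$ be a smooth field of axes of~$A_i$. If $n$ is an axis of~$A_j$, or if $A_i\cap A_j=\R1$, then $n\odot Xn\in A_i$. If moreover $n$ is not null, then $Xn\in\R n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from~\eqref{eq:c3}. For~(ii) put $h=nn^*$, so that $Xh=n\odot Xn$. If $A_i=A_j$, then $Xh\in A_i$ by~(i). Otherwise $A_i\cap A_j\subset\spann\{1,h\}$. Taking $a=h$ and $b\notin\spann\{1,h\}$ in~\eqref{eq:c2}, we get $\gamma_{ij}(h^i)=0$. Then \eqref{eq:c3} gives $Xh\in A_i$. The last assertion follows from $0=[Xh,h]=\la n,n\ra\,Xn\wedge n$.
\end{proof}

\subsection{Submanifolds with a point where there is no common axis}\label{subsec:exceptional}
The points at which the principal algebras have no common axis form an open set. Suppose that it is not empty, and let $O$ be a component of its intersection with~$L^\circ$. On~$O$ we are in case~(ii) of Lemma~\ref{lm:seven}. By Lemma~\ref{lm:derivative}(ii), the line~$\R n_\alpha$ is constant along~$E_j$ unless $e_j\in V_\alpha$. So along each~$E_j$ at least two of the three orthogonal lines are constant. Hence all three are constant on~$O$.

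By continuity, the same four algebras occur at a boundary point of~$O$. At all nearby points of~$L^\circ$ there are exactly four distinct principal algebras. By semicontinuity this holds at all nearby points, so the boundary point belongs to~$O$. Therefore $O=L$.

Choose the local frames~$g$ so that the $V_\alpha$ are constant, and put
\[
\mathbb K_\alpha=(n_\beta\wedge n_\gamma)\otimes V_\alpha,\qquad\mathbb K=\Omega_0+\mathbb K_1+\mathbb K_2+\mathbb K_3 .
\]
Since $V_\alpha\times V_\beta=V_\gamma$, the space $\mathbb K$ is a subalgebra of~$\mathbb A$. It is generated by $\Omega_0$ and any two of the~$\mathbb K_\alpha$. The map $c_\alpha=g\cdot n_\alpha n_\alpha^*$ has differential
\[
dc_\alpha=g\cdot\sum_i[\theta_i,n_\alpha n_\alpha^*]\otimes e_i,
\]
whose image is $g\cdot(\mathbb K_\beta+\mathbb K_\gamma)$. In particular $\theta(X)\Omega_0\subset\mathbb K$ for all~$X$, and $c_\alpha$ has constant rank.

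By the rank theorem, the image of~$dc_\alpha$ is constant along the fibres of~$c_\alpha$. So for $X\in\ker dc_\alpha$ the derivation $\theta(X)$ preserves $\mathbb K_\beta+\mathbb K_\gamma$, and hence it preserves~$\mathbb K$. The kernel of~$dc_\alpha$ contains $E_i$ whenever $e_i\in V_0+V_\alpha$, so the three kernels span~$TL$. It follows that $g\cdot\mathbb K$ is constant and that $L$ lies in an orbit of its connected stabilizer.

We identify this group by an argument from \cite[Section~5]{k18}. The group $\Spin(8)$ which fixes~$\Omega_0$ pointwise acts on the three off-diagonal entries by its three $8$-dimensional representations. It is transitive on pairs of unit entries in two given positions. So we may move $\mathbb K$ until two of its three spaces of entries contain~$1$. Closure under~$\circ$ then forces all three to be the same $d$-dimensional subalgebra of~$\Ca$. Hence $\mathbb K\cap M$ is a totally geodesic $\R\HH^2$ or~$\C\HH^2$. The connected normalizers of these subspaces are the groups~\eqref{eq:groups}, see \cite[Table~1]{k18}. Their orbits have dimension at most~$14$, so $L$ is open in an orbit. This is case~(i) of Theorem~\ref{th:local}.

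\subsection{Submanifolds with a constant axis}\label{subsec:constant}
From now on we assume that there is a common axis at every point. For a fixed $n\ne0$, let $L_n$ be the closed set of points where $n$ is a common axis. At these points let $\cV_n$ be the $7$-dimensional space of tangent vectors which correspond to $(nn^*)_0\otimes V\subset W$. It depends continuously on~$n$ and on the point.

On the interior of~$L_n$ the map $c=g\cdot nn^*$ is locally constant, because $[\theta_i,nn^*]=0$. Also $(c,g\cdot o)=\la n,o\ra^2$ is constant. Since $o$ is cyclic, $n$ is neither orthogonal nor proportional to~$o$. So each component of the interior of~$L_n$ lies in a hypersurface~$M_r$ for the centre~$c$.

By Section~\ref{sec:model}, the vertical space~$\cV$ of~$M_r$ equals~$\cV_n$, and in particular it is tangent to~$L$. Thus the interior of~$L_n$ is locally an open part of a Hopf cylinder. The distribution $\cV_n$ defines a totally geodesic foliation on it, whose leaves are mapped to fibres of~$M_r\to Q$ by local isometries.

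Let $U$ be the open set where the principal algebras are not all equal. On $L\setminus\overline U$ the single principal algebra is locally constant by Lemma~\ref{lm:derivative}(i). It has an axis, so the preceding discussion applies.

On~$U$ the common axis~$n$ is unique. It is a smooth map $U\to\R\mathrm P^2$, since $\spann\{1,nn^*\}$ is the kernel of the smooth family of linear maps $T\mapsto\theta\cdot T$ on~$J$, which has constant rank. Let $U'\subset U$ be the open set where $dn\ne0$. On $U\setminus\overline{U'}$ the axis is locally constant, and we again have Hopf cylinders. To obtain case~(ii) of Theorem~\ref{th:local}, it remains to treat~$U'$.

\subsection{Submanifolds with a moving axis}\label{subsec:moving}
By Lemma~\ref{lm:derivative}(ii), the axis is null on $U'\cap L^\circ$, hence on~$U'$. Locally we write
\[
n=(1,\cos t,\sin t),\qquad m=dn/dt,\qquad h=nn^*,
\]
where $t$ is a function with $dt\ne0$. Let $A(t)=\spann\{1,h,n\odot m\}$.

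At a point of $U'\cap L^\circ$, number the planes so that $dt|_{E_1}\ne0$. Lemma~\ref{lm:derivative}(ii) gives $A_2=\dots=A_7=A(t)$. By continuity, six principal algebras equal~$A(t)$ at every point of~$U'$, while the seventh is different. So $U'\subset L^\circ$. Since $n\odot m\notin A_1$, the same lemma shows that $dt$ vanishes on $E_2,\dots,E_7$. The centralizer of~$h$ in~$J$ is $A(t)+\R mm^*$, so
\[
A_1=\spann\{1,h,y\},\qquad y=mm^*+\sigma\,n\odot m
\]
with a smooth function~$\sigma$. As $yo=-\sigma m$ and $o$ is cyclic, $\sigma\ne0$.

Put $X=h^1$ and $Y=y^1$. By Lemma~\ref{lm:derivative}(i), $A(t)$ is constant along~$X$. Since
\[
\frac d{dt}(n\odot m)=3mm^*-h-1\notin A(t),
\]
this means $Xt=0$. Hence $\tau:=Yt\ne0$. Equation~\eqref{eq:c4} gives
\[
\theta_1([X,Y])\equiv Xy-Yh=(X\sigma-\tau)\,n\odot m\pmod{\R1}.
\]
The left side lies in~$A_1$, so both sides vanish. Thus $[X,Y]t=0$, and
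\begin{equation}\label{eq:ode}
Xt=0,\qquad X\sigma=\tau,\qquad X\tau=0 .
\end{equation}

The map $c=g\cdot h$ satisfies $dc=g\cdot(n\odot m)\,dt$. Locally it is therefore a function $c(t)$, with $c'=g\cdot(n\odot m)$. The functions $\beta_t=\frac12\log\,(c(t),\cdot\,)$ are Busemann functions. At the point $x=g\cdot oo^*$ of~$L$, the vectors $\grad\beta_t$ and $\partial_t\grad\beta_t$ are $-g_*(n-o)$ and $-g_*m$. They span a totally real plane, so the family is of the kind considered in Example~\ref{ex:edge}.

Differentiating $c'$ and~$x$ along~$Y$ gives
\[
c''=g\cdot\Bigl(\frac d{dt}(n\odot m)+\tau^{-1}(m\wedge n)\otimes e_1\Bigr),\qquad Yx=-\sigma\,g\cdot\bigl((m\wedge o)\otimes e_1\bigr).
\]
Since $\la n,o\ra=-1$ for all~$t$, we have $(c,x)=1$ and $(c',x)=(c'',x)=0$. Differentiating the last equation along~$Y$, we find
\[
(c''',x)=-\tau^{-1}(c'',Yx)=-2\sigma\tau^{-2}\ne0 .
\]
So $x$ satisfies~\eqref{eq:edge}, and $U'$ is locally an open part of an edge of regression. This proves the local part of Theorem~\ref{th:local}.

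\subsection{Complete submanifolds}
Let $L$ be complete. In the situation of Subsection~\ref{subsec:exceptional} it covers an orbit. So we keep the assumption that there is a common axis at every point, and we show that $L=L_n$ for some~$n$.

This will finish the proof. Indeed, the leaves of~$\cV_n$ are then complete, so they are mapped diffeomorphically onto the simply connected fibres of $M_r\to Q$. They are the components of the fibres of the constant rank map $L\to Q$, and they form a Riemannian foliation. Hence the leaf space is a complete hypersurface immersed in~$Q$, and $L$ is the Hopf cylinder over it.

\subsubsection{The set $U'$ is empty}
Otherwise follow a maximal integral curve of~$X$ in~$U'$, in the direction in which $|\sigma|$ decreases. By~\eqref{eq:ode} and $\sigma\ne0$, it exists only for finite time. As $X$ has constant length, the curve converges to a point $q\in L$. Along the curve, $t$ and~$\tau$ are constant and $\sigma$ converges. So $A_1$ converges to an algebra different from~$A(t)$, and $q\in U$. Moreover $Y$ stays bounded while $Yt=\tau\ne0$ is constant. Hence $q\in U'$, contradicting maximality.

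\subsubsection{The leaves in $U$ are complete}\label{sss:complete}
The axis~$n$ is now constant on each component of~$U$. On $U\cap L^\circ$ all principal algebras are constant along~$\cV_n$, by Lemma~\ref{lm:derivative}(i) and by~\eqref{eq:c4} with $a=nn^*$. The function
\[
\delta=\sum_{a,b,c}\bigl(7\tr C_{abc}^2-(\tr C_{abc})^2\bigr)
\]
is smooth on~$L$ and depends only on the principal algebras, and $U=\{\delta>0\}$. By density, $\delta$ is constant along the leaves in~$U$. So a geodesic of~$L$ which starts tangent to such a leaf never leaves~$U$, and it stays in the leaf.

If $U$ is empty, the principal algebra is constant and we are done. Otherwise there are two cases.

\subsubsection{Some component of $U$ has a non-null axis $n$}
Let $Z$ be the union of the compact leaves of~$\cV_n$ in the interior of~$L_n$. Complete leaves are $7$-spheres, so $Z$ is not empty. It is open by the Reeb stability theorem.

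We claim that every $q\in\overline Z$ is an interior point of~$L_n$. This is clear if $q\in U$. Suppose then that all principal algebras at~$q$ equal~$A$. Contracting the $\g m$-component of~$\theta$ with a suitable vector field and a vector of~$V$, we get a smooth function $T$ near~$q$ such that
\begin{equation}\label{eq:T}
T(p)\in J_0\cap\textstyle\sum_iA_i(p)\quad\text{and}\quad T(p)\text{ has a cyclic vector.}
\end{equation}
Every common axis at~$p$ is an eigenvector of~$T(p)$. As $n$ is not null, it belongs to a simple eigenvalue of~$T(q)$. So it extends to a smooth eigenline field~$\nu$ of~$T$, and the other eigenlines stay away from~$n$.

Suppose that points $p_k\in U$ with axes $n_k\ne\nu(p_k)$ converge to~$q$. A subsequence of the~$n_k$ converges to an axis $n'\ne n$ of~$A$. Choose also $q_k\in Z$ converging to~$q$. By~\ref{sss:complete}, the leaves through $p_k$ and~$q_k$ contain geodesic discs of a fixed small radius. These converge in the $C^1$ sense to two discs through~$q$, tangent to the complementary subspaces $\cV_{n'}$ and~$\cV_n$. Hence the two leaves meet for large~$k$. At a point of intersection, which lies in~$U$, both $n_k$ and~$n$ are common axes. This is impossible.

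So near~$q$ the field~$\nu$ is the common axis on~$U$. On $L\setminus\overline U$ it is an axis of the locally constant principal algebra, which $T$ generates. Thus $\nu$ is a locally constant common axis on an open dense set. Being smooth, it is constant, and the claim follows.

Now $\overline Z$ is a union of leaves and is closed in~$L$. These leaves are therefore complete, hence compact. So $Z=\overline Z$, and $L=Z=L_n$.

\subsubsection{All components of $U$ have null axes}
There is a null common axis at each point of~$\overline U$. On a component of $L\setminus\overline U$, the principal algebra is the same as at a boundary point. So there is a null common axis $n(p)$ at every $p\in L$. It is unique, because distinct null lines are not orthogonal, and it is locally constant on an open dense set. It suffices to show that it is smooth.

Near any point choose $T$ as in~\eqref{eq:T}, and let $Tn=\mu n$. The eigenspace is the line~$\R n$, and it lies in $n^\perp=\operatorname{im}(T-\mu)$. So $\mu$ is a multiple eigenvalue, and
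\[
\tr T^2=6\mu^2,\qquad\tr T^3=-6\mu^3 .
\]
By a theorem of Joris~\cite{Jo82}, a real function on a manifold is smooth if its square and its cube are smooth. Hence $\mu$ is smooth, and so is $\R n=\ker(T-\mu)$. This completes the proof of Theorem~\ref{th:local}.\qed

\section{Classification of polar foliations}\label{sec:foliations}

We use the following facts on polar foliations of complete manifolds \cite{Al04,To06}. Regular leaves are complete and have flat normal bundle. The leaves are exactly the images of the maps $\exp\circ\,\eta$, where $\eta$ is a parallel normal field on the universal cover of a fixed regular leaf. Every normal vector of a leaf is tangent to a section.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We apply Theorem~\ref{th:local} to a regular leaf~$L$. A polar foliation is determined by one regular leaf. So if $L$ is an orbit of one of the groups~\eqref{eq:groups}, we are in case~(i).

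Otherwise $L$ is the Hopf cylinder over a hypersurface~$\Lambda$. Let $\Lambda_s$, $s\in\R$, be the parallel sets of~$\Lambda$ in~$Q$. By Example~\ref{ex:cylinder}, the sections are the planes~$\Pi(\zeta)$ over the normal geodesics of~$\Lambda$, and the parallel normal fields are the constant combinations of $\xi$ and~$\zeta$. Each map $\exp\circ\,\eta$ is therefore a horizontal displacement by a fixed length along these geodesics, followed by a radial displacement by a fixed length. Horizontal displacements map fibres onto fibres. So the leaves of~$\cF$ are the sets $M_r\cap\pi^{-1}(\Lambda_s)$, together with the centre if $Q=\eS^8$ and the sets~$\Lambda_s$ if $Q=\HH^8$.

Pulling $\cF$ back by local sections of $M_r\to Q$ shows that the~$\Lambda_s$ form a smooth singular foliation~$\cG$. The horizontal lift of a vector normal to~$\cG$ is normal to~$\cF$, so it is tangent to a section. This section projects to a geodesic which is everywhere normal to~$\cG$. Hence $\cG$ is a singular Riemannian foliation, and $\cF$ is its lift.
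\end{proof}

\begin{remark}\label{rem:codimone}
The regular leaves of a singular Riemannian foliation of codimension one have constant focal distances. In $\eS^8$ and~$\R^8$ they are therefore isoparametric. By the theorems of Segre, Cartan and M\"unzner, see~\cite{BCO}, the isoparametric families in dimension eight are the following: the tubes around a great~$\eS^k$ in~$\eS^8$, where one may assume $k\le3$; the tubes around an affine subspace of~$\R^8$; and in~$\HH^8$, the tubes around a point or an~$\HH^k$, and the horospheres with a given centre.

In~$\HH^8$, and also in~$M$, the singular Riemannian foliations of codimension one are the families of tubes (or parallel hypersurfaces) around closed submanifolds whose normal exponential map is a diffeomorphism. Indeed, the leaves are closed, and the leaf space is a line, a half-line or an interval, with boundary points corresponding to singular leaves~\cite{L10}. An interval would give infinitely many focal points on a normal geodesic, which is impossible in non-positive curvature. In the other two cases, the normal geodesics of a suitable leaf minimize the distance from it for all time. Every $C^2$-small compactly supported perturbation of $\HH^7\subset\HH^8$ gives such a foliation.
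\end{remark}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
$\begin{array}{|c|c|c|c|}
\hline
Q&\textsl{tubes around}&H&\textsl{homogeneous?}\\
\hline
\eS^8&\eS^k,\ 0\le k\le3&\Spin(k+1)\cdot\Spin(8-k)&\text{iff }k\ne3\\
\R^8=\g g^1&\g w,\ 0\le\dim\g w\le7&N_{K_0}(\g w)_0\ltimes\exp(\g w+\g g^2)&\text{iff }\dim\g w\ne3\\
\HH^8&\HH^k,\ 1\le k\le7&N_G(\HH^k)_0&\text{iff }k\ne3,4\\
\hline
\end{array}$
\medskip
\caption{Lifts of isoparametric families. Here $\g w$ is a linear subspace, and $H$ is the largest connected group preserving every leaf.}\label{tbl:iso}
\end{table}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The mean curvature of a parallel submanifold in a radial direction is, up to a constant factor, the radial logarithmic derivative of the Jacobian of the parallel map. So a polar submanifold is isoparametric if and only if these Jacobians are constant on it. In particular, principal orbits of polar actions are isoparametric. Horizontal displacements are isometries between the fibres of $M_r\to Q$. Hence a Hopf cylinder is isoparametric if and only if its base is.

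Let $L$ be isoparametric. By Proposition~\ref{prop:sections} and Subsection~\ref{subsec:exceptional}, we may assume that it has codimension two and a common axis at every point. The parallel maps are $p\mapsto g(p)\cdot z$ with $z\in\R\HH^2$ near~$o$. By~\eqref{eq:killing}, their Jacobian is $\prod_i\Delta_i(z)$, where
\[
\Delta_i(z)=\frac{\det(z,az,bz)}{\det(o,ao,bo)}\qquad\text{for a basis }1,a,b\text{ of }A_i .
\]
Thus the polynomial $\prod_i\Delta_i$ does not depend on~$p$. By unique factorization and continuity, neither does the unordered tuple of the~$\Delta_i$.

For $T\in A_i$ we have $\Delta_i(To)=\det T$, which is a product of complex characters of~$A_i$. It follows that $n$ is an axis of~$A_i$ if and only if $n^*$ divides~$\Delta_i$. A common axis at one point is therefore a common axis everywhere. By Subsection~\ref{subsec:constant}, $L$ is open in the Hopf cylinder over an isoparametric hypersurface.

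Remark~\ref{rem:codimone} now gives Table~\ref{tbl:iso}, together with the lifts of the spheres and the horospheres of~$\HH^8$. These two lifts are the orbit foliations of $\Spin(8)$ and of $K_0\ltimes\exp(\g g^2)$. So they already occur in the table, for $k=0$ and for $\g w=0$.

A connected group preserving every leaf of a lift preserves the hypersurfaces~$M_r$, and hence the centre. This gives the column~$H$. The foliation is homogeneous exactly if $H$ has cohomogeneity two. In the first row, $H$ acts polarly if and only if $k\ne3$, by~\cite{DK10}, and it then has cohomogeneity two by Proposition~\ref{prop:sections}. In the second row, the condition is that $\dim\g w=7$ or that $N_{K_0}(\g w)$ is transitive on the unit sphere of~$\g w^\perp$. By \cite{BB01,BT07}, this fails only for $\dim\g w^\perp=5$. In the third row, the cohomogeneity is three for $k=3,4$ and two otherwise \cite[Table~1]{k18}.
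\end{proof}

\begin{remark}
The subspaces $\HH^3$ and~$\HH^4$ are the exceptions in \cite[Theorem~1.1]{k18}. By the table they are leaves of polar foliations as well, though of inhomogeneous ones. The inhomogeneous entry of the first row has a compact counterpart, the foliation of~$\Ca\mathrm P^2$ with multiplicities $7,4,3$ found in~\cite{DMR}.

The group $K_0\ltimes\exp(\g g^2)\cong\Spin(7)\ltimes\R^7$ acts polarly and preserves an~$\HH^8$, on which its orbits are horospheres. It has no totally geodesic orbit. It must therefore be added to the list in \cite[Theorem~1.1]{k18}, as stated in the version of February 2018.
\end{remark}

\section{Some concluding remarks}

For an incomplete submanifold, one cannot expect a single centre in Theorem~\ref{th:local}(ii). A principal orbit of $\Spin(8)$ is a Hopf cylinder in three ways, one for each axis of its principal algebra. Different parts of a thin open subset of this orbit can be deformed with respect to different centres.

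Every hypersurface is polar, so the methods of this article say nothing about which hypersurfaces of~$M$ are isoparametric. Finally, the algebra of Section~\ref{sec:algebras} also makes sense for a definite inner product, where there are no null axes. This suggests a local version of the theorem of~\cite{DMR} on~$\Ca\mathrm P^2$ in which no edges of regression occur. We have not carried this out here.

\begin{thebibliography}{99}

\bibitem{Al04} M.M.~Alexandrino, \emph{Singular Riemannian foliations with sections.} Illinois J.\ Math.\ \textbf{48} (2004), 1163--1182.

\bibitem{Baez} J.C.~Baez, \emph{The octonions.} Bull.\ Amer.\ Math.\ Soc.\ \textbf{39} (2002), 145--205.

\bibitem{BB01} J.~Berndt, M.~Br\"uck, \emph{Cohomogeneity one actions on hyperbolic spaces.} J.\ Reine Angew.\ Math.\ \textbf{541} (2001), 209--235.

\bibitem{BCO} J.~Berndt, S.~Console, C.~Olmos, \emph{Submanifolds and holonomy.} Second edition, CRC Press (2016).

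\bibitem{BT07} J.~Berndt, H.~Tamaru, \emph{Cohomogeneity one actions on noncompact symmetric spaces of rank one.} Trans.\ Amer.\ Math.\ Soc.\ \textbf{359} (2007), 3425--3438.

\bibitem{DDK} J.C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, A.~Kollross, \emph{Polar actions on complex hyperbolic spaces.} Math.\ Z.\ \textbf{287} (2017), 1183--1213.

\bibitem{DK10} J.C.~D\'iaz-Ramos, A.~Kollross, \emph{Polar actions with a fixed point.} Differential Geom.\ Appl.\ \textbf{29} (2011), 20--25.

\bibitem{DL26} J.C.~D\'iaz-Ramos, J.M.~Lorenzo-Naveiro, \emph{Polar homogeneous foliations on symmetric spaces of rank one.} arXiv:2606.27912 (2026).

\bibitem{DMR} M.~Dom\'inguez-V\'azquez, R.A.E.~Mendes, M.~Radeschi, \emph{Polar foliations on the Cayley plane.} arXiv:2611.11638 (2026).

\bibitem{gk16} C.~Gorodski, A.~Kollross, \emph{Some remarks on polar actions.} Ann.\ Global Anal.\ Geom.\ \textbf{49} (2016), 43--58.

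\bibitem{HN} P.~Hartman, L.~Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign.} Amer.\ J.\ Math.\ \textbf{81} (1959), 901--920.

\bibitem{HLO} E.~Heintze, X.~Liu, C.~Olmos, \emph{Isoparametric submanifolds and a Chevalley-type restriction theorem.} In: Integrable systems, geometry, and topology, AMS/IP Stud.\ Adv.\ Math.\ \textbf{36} (2006), 151--190.

\bibitem{Jo82} H.~Joris, \emph{Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions.} Arch.\ Math.\ \textbf{39} (1982), 269--277.

\bibitem{k11} A.~Kollross, \emph{Duality of symmetric spaces and polar actions.} J.\ Lie Theory \textbf{21} (2011), 961--986.

\bibitem{k18} A.~Kollross, \emph{Octonions, triality, the exceptional Lie algebra F4, and polar actions on the Cayley hyperbolic plane.} arXiv:1802.08075 (2018).

\bibitem{k20} A.~Kollross, \emph{Polar actions on Damek--Ricci spaces.} arXiv:2008.02606 (2020).

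\bibitem{L10} A.~Lytchak, \emph{Geometric resolution of singular Riemannian foliations.} Geom.\ Dedicata \textbf{149} (2010), 379--395.

\bibitem{L14} A.~Lytchak, \emph{Polar foliations of symmetric spaces.} Geom.\ Funct.\ Anal.\ \textbf{24} (2014), 1298--1315.

\bibitem{PT99} F.~Podest\`a, G.~Thorbergsson, \emph{Polar actions on rank-one symmetric spaces.} J.\ Differential Geom.\ \textbf{53} (1999), 131--175.

\bibitem{Ta79} R.~Takahashi, \emph{Quelques r\'esultats sur l'analyse harmonique dans l'espace sym\'etrique non compact de rang~$1$ du type exceptionnel.} Lecture Notes in Math.\ \textbf{739}, Springer (1979), 511--567.

\bibitem{To06} D.~T\"oben, \emph{Parallel focal structure and singular Riemannian foliations.} Trans.\ Amer.\ Math.\ Soc.\ \textbf{358} (2006), 1677--1704.

\bibitem{Wi26} S.~Wiesendorf, \emph{Hyperpolarity of polar foliations of codimension two.} arXiv:2611.08480 (2026).

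\bibitem{Wo63} J.A.~Wolf, \emph{Elliptic spaces in Grassmann manifolds.} Illinois J.\ Math.\ \textbf{7} (1963), 447--462.

\bibitem{wu} B.~Wu, \emph{Isoparametric submanifolds of hyperbolic spaces.} Trans.\ Amer.\ Math.\ Soc.\ \textbf{331} (1992), 609--626.

\end{thebibliography}
\end{document}
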